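\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\defn}[1]{{\bfseries #1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\es}{\varnothing}

\title{The size Ramsey problem for star forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size Ramsey number of every pair of star forests, proving a 1978 conjecture of Burr, Erd\H{o}s, Faudree, Rousseau and Schelp (Erd\H{o}s Problem 561). More precisely, if the stars of $F_1$ have $n_1\ge\dots\ge n_s$ edges and those of $F_2$ have $m_1\ge\dots\ge m_t$ edges, then
$\hat r(F_1,F_2)=\sum_{k=2}^{s+t}\max\{n_i+m_j-1: i+j=k\}$.
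The natural greedy argument loses an edge at each parity obstruction. We recover these edges by adapting a method of Keevash and Michaeli: Gallai--Edmonds decompositions supply odd sets of vertices, which we distribute between two colour classes of bounded matching number.
\end{abstract}

\section{Introduction}

Ramsey Theory asks how large a structure must be before every colouring of it contains a given monochromatic pattern. For graphs, size is classically measured by the number of vertices. In the 1970s, Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} proposed counting edges instead. The resulting theory, surveyed in~\cite{FS}, has few exact results, as the host graph is now arbitrary. This paper settles one of its oldest exact problems, which concerns disjoint unions of stars.

We write $G\to(F_1,F_2)$ if every red/blue colouring of the edges of $G$ contains a red $F_1$ or a blue $F_2$. The \defn{size Ramsey number} is
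\[
 \hat r(F_1,F_2)=\min\{e(G):G\to(F_1,F_2)\}.
\]
Throughout the paper we fix two \defn{star forests}
\[
 F_1=K_{1,n_1}\sqcup\dots\sqcup K_{1,n_s},\qquad
 F_2=K_{1,m_1}\sqcup\dots\sqcup K_{1,m_t},
\]
with $n_1\ge\dots\ge n_s\ge1$ and $m_1\ge\dots\ge m_t\ge1$. For $2\le k\le s+t$ we let
\[
 \ell_k=\max\{n_i+m_j-1:\ 1\le i\le s,\ 1\le j\le t,\ i+j=k\}.
\]
Our result was conjectured by Burr, Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{BEFRS}.

\begin{theorem}\label{thm:main}
For all star forests $F_1,F_2$ we have $\hat r(F_1,F_2)=\sum_{k=2}^{s+t}\ell_k$.
\end{theorem}

The upper bound is given by the following construction from~\cite{BEFRS}, so our task is to prove the lower bound.

\paragraph{Star construction}
Let $G=K_{1,\ell_2}\sqcup\dots\sqcup K_{1,\ell_{s+t}}$ be coloured, and examine its stars in order. Suppose that we have found the first $i-1$ stars of $F_1$ in red and the first $j-1$ stars of $F_2$ in blue. The next star has $\ell_{i+j}\ge n_i+m_j-1$ edges, so it contains a red $K_{1,n_i}$ or a blue $K_{1,m_j}$. One of the two forests is thus completed within $s+t-1$ steps.

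\subsection{Discussion and related results}

Burr et al.~\cite{BEFRS} proved their conjecture when all $n_i$ are equal and all $m_j$ are equal. Gy\H{o}ri and Schelp~\cite{GS} proved it when $\binom{\ell_k}{2}>\sum_{i\ge k}\ell_i$ for every $k$. Davoodi, Javadi, Kamranian and Raeisi~\cite{DJKR} settled several further cases, including that in which all $n_i$ and $m_j$ are odd. Most recently, You~\cite{You} proved the conjecture when one of the forests has exactly two components. For uniform star forests in more colours, see Zhang~\cite{Zha} and Fu, Luo and Ni~\cite{FLN}.

Our starting point is the approach of~\cite{BEFRS,GS,DJKR}, which is to delete vertices of large degree one at a time. One would like to find a vertex of degree at least $\ell_k$ at the $k$th step. The difficulty is that a graph of maximum degree $a+b$ need not be the union of two graphs of maximum degrees at most $a$ and $b$, as a triangle shows for $a=b=1$. Thus each step may fall short by one edge.

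To recover these edges we use an idea from the work of Keevash and Michaeli~\cite{KM} on generalised Ramsey--Tur\'an numbers of matchings. They use Gallai--Edmonds decompositions to replace each colour class by cone vertices, each contributing $1$ to its matching number, and odd cliques, each contributing $\kappa$ if it has $2\kappa+1$ vertices. They then move these pieces between colours, sometimes dissolving a clique into cone vertices, while controlling the sum of the matching numbers. We use the same bookkeeping, but take our decompositions in the uncoloured host graph, at successive stages of the deletion process. For the problem of edge minimisation, this shows that the odd sets which obstruct the greedy argument also pay for its losses.

\subsection{Proof outline}

Let $G\to(F_1,F_2)$. We rewrite $\sum_k\ell_k$ as $\sum_{d\ge0}R_d$, where $R_d$ counts the $k$ with $\ell_k>d$. The argument then has three stages.
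\begin{enumerate}
\item We greedily delete vertices of maximum degree. If $\tau_d$ deletions are made before the maximum degree is at most $d$, then $e(G)=\sum_{d\ge0}\tau_d$. We have $\tau_d\ge R_d$ unless no matching covers the vertices of degree $d$ at that time.
\item Whenever $\tau_d<R_d$, the Gallai--Edmonds decomposition provides odd sets, which we reserve as {\em blocks}. A block on $2\kappa+1$ vertices suffers at least $\kappa+1$ deletions but has matching number $\kappa$. If $e(G)<\sum_dR_d$, these savings show that $G$ is covered by blocks and cone vertices of total contribution at most $s+t-2$.
\item We try to pack these pieces into two colours with matching numbers at most $s-1$ and $t-1$. This can fail, as blocks are indivisible. If it does, two colourings of Cockayne--Lorimer type~\cite{CL} show that the offending block comes from the last obstruction, and so can be dissolved at the price of one edge. We finish by showing that there is always an edge to spare.
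\end{enumerate}

\section{Degree-bounded colourings}

This section collects the tools for a single stage of the deletion process. In Section~\ref{sec:GE} we describe the obstructions to covering a given set by a matching. In Sections~\ref{sec:split} and~\ref{sec:del} we show how such a matching produces a colouring.

\subsection{Gallai--Edmonds decompositions}\label{sec:GE}

We write $\nu(H)$ for the matching number of $H$. A graph is \defn{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. We use the following form of the Gallai--Edmonds theorem; see~\cite{LP}.

\begin{theorem}[Gallai--Edmonds]\label{thm:GE}
Let $H$ be a graph. Let $D$ be the set of vertices missed by some maximum matching, let $A^*$ be the set of vertices outside $D$ with a neighbour in $D$, and let $C=V(H)\sm(D\cup A^*)$. Then the components of $H[D]$ are factor-critical, $H[C]$ has a perfect matching, and $A^*$ can be matched into distinct components of $H[D]$.
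\end{theorem}

The next lemma is a standard consequence.

\begin{lemma}[Barriers]\label{lem:barrier}
Let $H$ be a graph and $Z\subseteq V(H)$. There exist $A\subseteq V(H)$ and a family $\cK$ of factor-critical components of $H-A$, each contained in $Z$, such that
\begin{enumerate}
\item either $|\cK|>|A|$, or $\cK$ and $A$ are both empty;
\item some matching of $H$ misses at most $|\cK|-|A|$ vertices of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the bipartite graph recording adjacency between $A^*$ and the components of $H[D]$. Let $\mathcal Z$ be the family of those components contained in $Z$. Choose $\cK\subseteq\mathcal Z$ maximising $|\cK|-|N_\Gamma(\cK)|$, taking $\cK=\es$ if the maximum is $0$, and let $A=N_\Gamma(\cK)$.

By the deficiency form of Hall's theorem, some matching of $\Gamma$ misses at most $|\cK|-|A|$ members of $\mathcal Z$. Augmenting a matching never uncovers a vertex, so we can take this matching to be maximum, and then it covers $A^*$. Lift it to $H$ and add a perfect matching of $H[C]$. In each component of $H[D]$ add a matching missing exactly one vertex. We choose this vertex to be the one matched to $A^*$ if there is one, and otherwise to lie outside $Z$ if possible. The result is the required matching.
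\end{proof}

\subsection{Splitting}\label{sec:split}

An \defn{$(a,b)$-splitting} of a graph is a red/blue edge-colouring in which all red degrees are at most $a$ and all blue degrees are at most $b$. We need two classical theorems on multigraphs. Petersen~\cite{Pet} proved that every regular multigraph of even degree decomposes into $2$-factors. Tutte~\cite{Tut} proved that a multigraph $H$ has a $k$-factor if and only if
\begin{equation}\label{eq:tutte}
 k|S|+\sum_{v\in T}\bigl(\deg_{H-S}(v)-k\bigr)\ \ge\ o_k(S,T)
\end{equation}
for all disjoint $S,T\subseteq V(H)$. Here $o_k(S,T)$ counts the components $C$ of $H-(S\cup T)$ for which $k|C|+e(C,T)$ is odd. The interpolation in the last case below is due to Katerinis~\cite{Kat}.

\begin{lemma}[Splitting]\label{lem:split}
Let $H$ have maximum degree at most $d=a+b$, where $a,b\ge1$. If some matching covers all vertices of degree $d$, then $H$ has an $(a,b)$-splitting.
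\end{lemma}

\begin{proof}
Take two copies of $H$ and join the two copies of each vertex $v$ by $d-\deg_H(v)$ parallel edges. The resulting multigraph $H^*$ is $d$-regular. It has a perfect matching $M$, obtained from two copies of the given matching by joining each uncovered vertex to its copy. It suffices to find an $a$-factor or a $b$-factor of $H^*$.

If $a$ and $b$ are even, apply Petersen's theorem to $H^*$. If exactly one is even, apply it to $H^*-M$. Suppose both are odd. For odd $k$, the right side of \eqref{eq:tutte} does not depend on $k$, and the left side is affine in $k$. The inequality holds for $k=1$ and $k=d-1$, as $M$ and $H^*-M$ are factors. It therefore holds for $k=a$.
\end{proof}

\subsection{Deleting}\label{sec:del}

For $a,b\ge0$, let $s_a$ be the number of stars of $F_1$ with more than $a$ edges, and let $t_b$ be the number of stars of $F_2$ with more than $b$ edges. For $d\ge0$ define
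\[
 R_d=\max\{s_a+t_b-1:\ a+b=d,\ s_a\ge1,\ t_b\ge1\},
\]
with $R_d=0$ if there is no such pair $(a,b)$. In particular $R_0=s+t-1$. We call $(a,b)$ \defn{pure} if $ab=0$, and \defn{mixed} otherwise. We write
\[
 N=s_1+t_1-1,
\]
so that $R_d\le N$ whenever $R_d$ is attained by a mixed pair.

\begin{lemma}[Reformulation]\label{lem:R}
We have $\sum_{k=2}^{s+t}\ell_k=\sum_{d\ge0}R_d$.
\end{lemma}

\begin{proof}
The sequence $\ell_k$ is non-increasing. Hence the number of $k$ with $\ell_k>d$ is the largest value of $i+j-1$ subject to $(n_i-1)+(m_j-1)\ge d$, or $0$ if there are no such $i,j$. This condition holds if and only if $i\le s_a$ and $j\le t_b$ for some $a+b=d$, so the number is $R_d$.
\end{proof}

To \defn{paint} a vertex is to give it a colour and use that colour on all its edges. An edge between two painted vertices takes the colour of either end.

\begin{lemma}[Deletion]\label{lem:del}
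Suppose $G\to(F_1,F_2)$ and $G-T$ has maximum degree at most $d$. If $R_d$ is attained by a pure pair, or if $G-T$ has a matching covering all its vertices of degree $d$, then $|T|\ge R_d$.
\end{lemma}

\begin{proof}
Suppose $|T|<R_d$, and let $(a,b)$ attain $R_d$ and be pure if possible. Then $G-T$ has an $(a,b)$-splitting, either trivially or by Lemma~\ref{lem:split}. Extend it by painting $T$, with at most $s_a-1$ red and at most $t_b-1$ blue vertices. Every red $K_{1,a+1}$ contains a vertex painted red, so there are fewer than $s_a$ disjoint ones, and hence no red $F_1$. Similarly there is no blue $F_2$, a contradiction.
\end{proof}

\section{The main algorithm}

From now on we fix $G$ with $G\to(F_1,F_2)$. In Section~\ref{sec:strip} we describe the deletion process, and in Section~\ref{sec:acc} we derive from it a lower bound on $e(G)$.

\subsection{Stripping}\label{sec:strip}

Algorithm~\ref{alg:strip} deletes vertices from a copy $H$ of $G$ in rounds $d=d_0,\dots,1$, where $d_0$ exceeds both $n_1+m_1$ and the maximum degree of $G$. During round $d$, a vertex is \defn{full} if it has degree $d$ in the current graph $H$. Let $Y_d$ be the set of vertices deleted in rounds with index greater than $d$, and let $\tau_d=|Y_d|$. Thus $Y:=Y_0$ is the set of all deleted vertices. Round $d$ is \defn{critical} if $\tau_d<R_d$.

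The algorithm also builds a set $A$ and a family $\cK$ of vertex sets, called \defn{blocks}. We write $W$ for the union of the blocks.

\begin{algorithm}[ht]
\caption{Stripping}\label{alg:strip}
\begin{algorithmic}
\Procedure{Strip}{$G$}
 \State $H\gets G$, $\cK\gets\es$, $A\gets\es$
 \For{$d=d_0,d_0-1,\dots,1$}
  \If{$\tau_d<R_d$}
   \For{$K\in\cK$}\Comment{repair}
    \State fix a maximum matching $M_K$ of $H[K\cap V(H)]$
    \State delete the full vertices of $K$ missed by $M_K$
   \EndFor
   \While{$A$ contains a full vertex} delete one\Comment{repair}
   \EndWhile
   \State $Z\gets$ the set of full vertices outside $W$
   \State $(A_d,\cK_d)\gets$ the output of Lemma~\ref{lem:barrier} for $H-W$ and $Z$
   \State $A\gets A\cup A_d$, $\cK\gets\cK\cup\cK_d$\Comment{reserve}
   \For{$K\in\cK_d$}
    \State $I_K\gets$ a maximum independent set of $H[K]$,
    \State \qquad\quad chosen with no neighbour in $A_d$ if possible
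    \State delete $I_K$
   \EndFor
  \EndIf
  \While{$H$ has a full vertex} delete one
  \EndWhile
 \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

For a critical round $d$, let $U_d$ be the set of vertices deleted in its two repair steps. We call these vertices \defn{repaired}, and we set
\[
 q_d=|U_d|+|\cK_d|-|A_d|.
\]
For all other $d\ge1$ we set $q_d=0$, and take $A_d$ and $\cK_d$ to be empty. In the statements below, $A$, $\cK$ and $W$ have their final values.

\begin{lemma}[Stripping]\label{lem:strip}
The following hold.
\begin{enumerate}
\item\label{it:comp} The blocks are pairwise disjoint and avoid $A$. When $K\in\cK_d$ is reserved, it is a component of $H-A_d$ and all its vertices are full.
\item\label{it:nbr} If $K\in\cK_d$ and $v\notin K$ has a neighbour in $K$ in $G$, then either $v\in A_d$, or $v\notin W$ and $v$ was deleted before $K$ was reserved.
\item\label{it:sum} Each $G-Y_d$ has maximum degree at most $d$, and $e(G)=\sum_{d\ge0}\tau_d$.
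\item\label{it:crit} If round $d$ is critical then $R_d$ is attained only by mixed pairs. Also, there is a set $T_d\supseteq Y_d\cup U_d$ with $|T_d|\le\tau_d+q_d$ such that $G-T_d$ has a matching covering all its vertices of degree $d$.
\item\label{it:Rd} We have $R_d\le\tau_d+q_d$ for all $d\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (\ref{it:comp}) by induction on the rounds. In a critical round, any surviving neighbour of an existing block lies in that block or in the current set $A$. After the repair steps no vertex of $A$ is full. Hence $Z$ avoids $A$, and no vertex of $Z$ has a neighbour in $H$ that lies in an existing block. The new blocks are therefore components of $H-A_d$, and they avoid the earlier blocks and $A$. Also, $A_d$ avoids the earlier blocks by construction.

It follows that $G$ has no edge between distinct blocks: when the earlier of the two was reserved, the other was still present and outside $A$. Together with (\ref{it:comp}), this gives (\ref{it:nbr}).

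Each $I_K$ is independent, as is the set of surviving vertices of $K$ missed by $M_K$. So every vertex deleted in round $d$ is still full when its turn comes. It removes exactly $d$ edges and belongs to exactly the sets $Y_0,\dots,Y_{d-1}$. Each round ends with no full vertex, so (\ref{it:sum}) follows.

The first assertion of (\ref{it:crit}) is Lemma~\ref{lem:del} with $T=Y_d$. For the second, consider the graph just after the repair steps. The matchings $M_K$ are intact and cover all full vertices of the existing blocks. Lemma~\ref{lem:barrier} gives a matching disjoint from these blocks that misses at most $|\cK_d|-|A_d|$ of the other full vertices. We form $T_d$ by adding these missed vertices to $Y_d\cup U_d$.

Finally, (\ref{it:Rd}) follows from (\ref{it:crit}) and Lemma~\ref{lem:del} if round $d$ is critical, and is trivial otherwise.
\end{proof}

\subsection{Accounting}\label{sec:acc}

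For a block $K$, write $|K|=2\kappa_K+1$ and let $f_K$ be the number of its repaired vertices. The \defn{waste} of $K$ is
\[
 w_K=|Y\cap K|-\kappa_K-1-f_K .
\]

\begin{lemma}[Blocks]\label{lem:block}
For every block $K$ we have $w_K\ge0$, $|K\sm Y|=\kappa_K-f_K-w_K$ and
\[
 |I_K|+f_K\ge\max\{1,\kappa_K-w_K\}.
\]
\end{lemma}

\begin{proof}
The matching number of the surviving part of $K$ falls from $\kappa_K$ to $0$, by at most one at each deletion. It is unchanged by the first deletion, as $K$ is factor-critical. It is also unchanged when a repaired vertex is deleted, as $M_K$ survives. Hence $w_K\ge0$. The formula for $|K\sm Y|$ restates the definition of $w_K$. Since $K\sm Y$ is independent, we have $|I_K|\ge\max\{1,|K\sm Y|\}$, which gives the last assertion.
\end{proof}

We define the \defn{cone set} $X=A\cup(Y\sm W)$ and write $w=\sum_Kw_K$. For $d\ge1$ let $z_d=\tau_d+q_d-R_d$, which is non-negative by Lemma~\ref{lem:strip}(\ref{it:Rd}). Let $z_0$ be the number of vertices of $A\cap Y$ that are not repaired. The \defn{slack} is $z=\sum_{d\ge0}z_d$.

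\begin{lemma}[Accounting]\label{lem:acc}
Every edge of $G$ meets $X$ or lies inside a block, and
\[
 e(G)\ \ge\ \sum_{d\ge1}R_d+|X|+\sum_{K\in\cK}\kappa_K+w+z .
\]
\end{lemma}

\begin{proof}
An edge with no end in $W$ meets $Y\sm W$, since $Y$ is a vertex cover. An edge leaving a block meets $X$ by Lemma~\ref{lem:strip}(\ref{it:nbr}). This proves the first assertion.

Exactly $|A\cap Y|-z_0$ vertices of $A$ are repaired, and $\sum_d|A_d|\ge|A|$. Therefore
\[
 \sum_{d\ge1}q_d\le\sum_{K\in\cK}(f_K+1)+|A\cap Y|-z_0-|A| .
\]
On the other hand, $\tau_0=\sum_K(\kappa_K+1+f_K+w_K)+|Y\sm W|$. As $|X|=|Y\sm W|+|A|-|A\cap Y|$, we obtain
\[
 \tau_0-\sum_{d\ge1}q_d\ge|X|+\sum_{K\in\cK}\kappa_K+w+z_0 .
\]
The lemma follows, since $e(G)=\tau_0+\sum_{d\ge1}(R_d+z_d-q_d)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

By the star construction and Lemma~\ref{lem:R}, it remains to show that $e(G)\ge\sum_{d\ge0}R_d$. Suppose not. As $R_0=s+t-1$, Lemma~\ref{lem:acc} gives
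\begin{equation}\label{eq:budget}
 |X|+\sum_{L\in\cK}\kappa_L+w+z\le s+t-2 .
\end{equation}

\subsection{Packing}

To \defn{assign} a block to a colour is to use that colour on all edges inside it. If we paint $X$ and assign every block, then all of $G$ is coloured. The \defn{load} of a colour is the number of vertices painted with it plus the sum of $\kappa_L$ over the blocks $L$ assigned to it. The matching number of a colour is at most its load. Since $\nu(F_1)=s$ and $\nu(F_2)=t$, we cannot achieve red load at most $s-1$ and blue load at most $t-1$. We call $s-1$ and $t-1$ the \defn{capacities} of red and blue.

In particular, \eqref{eq:budget} implies that there is a block, and so there is a critical round. Let $h$ be the index of the last critical round. A block is \defn{late} if it is reserved in round $h$, and \defn{early} otherwise. By Lemma~\ref{lem:strip}(\ref{it:crit}) we have $h\ge2$, $s_1,t_1\ge1$ and
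\begin{equation}\label{eq:time}
 \tau_h+q_h=R_h+z_h\le N+z .
\end{equation}
The numbers $R_d$ are symmetric in the two colours. So if $R_{h-1}$ is attained by a pure pair, we may assume that it is attained by $(0,h-1)$.

We now go through the blocks in order of reservation, breaking ties arbitrarily. We assign each to blue if it fits in the remaining blue capacity, and otherwise to red if it fits there. If every block were assigned, then by \eqref{eq:budget} we could paint $X$ within the remaining capacities, which is impossible. We therefore stop at a first block $K$ that fits in neither colour, and write $\kappa=\kappa_K$.

At this point, let $\mu_1$ and $\mu_2$ be the numbers of red and blue blocks, and let $P$ and $Q$ be the remaining red and blue capacities. Let $\rho$ be $|X|$ plus the sum of $\kappa_L$ over all blocks $L$ after $K$. Then $P,Q<\kappa$, and \eqref{eq:budget} becomes
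\begin{equation}\label{eq:PQ}
 \kappa+\rho+w+z\le P+Q .
\end{equation}
It follows that $\rho<\min\{P,Q\}$.

\begin{claim}[Overflow]\label{cl:over}
We have
\begin{align}
 s_1&\le\mu_1+2\kappa-2P-Q+\rho-1,\label{eq:s1}\\
 N&\le\mu_1+\mu_2+\kappa-\rho-3(w+z)-3.\label{eq:N}
\end{align}
\end{claim}

\begin{proof}
Paint $X$ blue and assign all blocks after $K$ to blue. Then paint $Q-\rho$ vertices of $K$ blue, and colour the remaining edges inside $K$ red. The blue load is $t-1$, so there is a red $F_1$. The red edges span at most
\[
 2(s-1-P)+\mu_1+(2\kappa+1)-(Q-\rho)
\]
vertices, whereas $F_1$ has at least $2s+s_1$ vertices. This gives \eqref{eq:s1}. Exchanging the colours in this argument gives $t_1\le\mu_2+2\kappa-2Q-P+\rho-1$. Adding the two bounds and applying \eqref{eq:PQ} gives \eqref{eq:N}.
\end{proof}

\begin{claim}[Location]\label{cl:loc}
We have $\kappa\ge4$, the block $K$ is late, and $R_{h-1}$ is attained by $(0,h-1)$.
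\end{claim}

\begin{proof}
Every early block meets $Y_h$, and $q_h\ge|\cK_h|-|A_h|$. As $|A_h|\le\rho$, we deduce from \eqref{eq:time} that
\[
 N+z\ge|\cK|-|A_h|\ge\mu_1+\mu_2+1-\rho .
\]
Comparing this with \eqref{eq:N} gives $\kappa\ge4$.

Suppose next that $K$ is early or that $R_{h-1}\le N$. Let $S$ consist of the vertices of $I_L$ and the repaired vertices of $L$, where $L$ ranges over $K$ and the blocks before it. If $K$ is early then $S\subseteq Y_h\cup U_h$, so $|S|\le N+z$ by \eqref{eq:time}. If $R_{h-1}\le N$ then we use $S\subseteq Y_{h-1}$ to get $|S|\le R_{h-1}+z_{h-1}\le N+z$. However, Lemma~\ref{lem:block} gives $|S|\ge\mu_1+\mu_2+\kappa-w$, contradicting \eqref{eq:N} in both cases.

Thus $K$ is late and $R_{h-1}>N$. In particular $R_{h-1}$ is attained by a pure pair, which by our convention we can take to be $(0,h-1)$.
\end{proof}

\subsection{Dissolving}

As $K$ is late, it has no repaired vertices. We can therefore replace it by cone vertices at a price of only one beyond its waste.

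\begin{claim}[Tightness]\label{cl:tight}
We have $z=0$, $w_L=0$ for every block $L\ne K$, and $P+Q=\kappa+\rho+w_K$.
\end{claim}

\begin{proof}
Assign the blocks after $K$ to blue, which is possible as $\rho<Q$. Every uncoloured edge now meets $X\cup(Y\cap K)$, and $|Y\cap K|=\kappa+1+w_K$. These vertices cannot all be painted within the remaining capacities, so $\kappa+1+w_K+\rho>P+Q$. The claim follows by comparison with \eqref{eq:PQ}.
\end{proof}

Round $h-1$ is not critical and $z=0$, so
\begin{equation}\label{eq:tight}
 \tau_{h-1}=R_{h-1}=s+t_{h-1}-1 .
\end{equation}
Recall that a set $D$ of vertices is \defn{dominating} if every other vertex has a neighbour in $D$.

\begin{claim}[Domination]\label{cl:dom}
Let $L$ be a late block such that $I_L$ has no neighbour in $A_h$. Then every dominating set of $G[L]$ has size at least $|I_L|$. Consequently, $h\ge3$.
\end{claim}

\begin{proof}
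Let $D$ be dominating in $G[L]$ and let $T=(Y_{h-1}\sm I_L)\cup D$. Each vertex of $L\sm D$ has degree at most $h$ in $G-Y_h$ and has a neighbour in $D$. No vertex of $G-T$ outside $L$ has a neighbour in $I_L$, by Lemma~\ref{lem:strip}(\ref{it:nbr}). Hence $G-T$ has maximum degree at most $h-1$. As $R_{h-1}$ is attained by a pure pair, Lemma~\ref{lem:del} and \eqref{eq:tight} give $|T|\ge\tau_{h-1}$, so $|D|\ge|I_L|$.

Suppose $h=2$. Then $G[K]$ is factor-critical with maximum degree at most $2$, so it is a cycle of length $2\kappa+1$, and it has no neighbour in $A_h$. We have $|I_K|=\kappa$, but the cycle has a dominating set of size $\lceil(2\kappa+1)/3\rceil$. This is less than $\kappa$, as $\kappa\ge4$, which is a contradiction.
\end{proof}

\subsection{Eliminating blocks}

We next use the absence of waste to restrict the blocks other than $K$.

\begin{claim}[Early blocks]\label{cl:early}
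There are no early blocks.
\end{claim}

\begin{proof}
Suppose that the family $\cK'$ of early blocks is non-empty. Let $W'$ be its union and let $A'=\bigcup_{d>h}A_d$, so that $|A'|<|\cK'|$ by Lemma~\ref{lem:barrier}. For $L\in\cK'$ write $c_L=\max\{1,\kappa_L\}-1$.

Consider the set $T_h$ from Lemma~\ref{lem:strip}(\ref{it:crit}). As $z=0$, we have $|T_h|\le R_h$. For each $L\in\cK'$, the set $T_h$ contains $I_L$ and all repaired vertices of $L$. As $w_L=0$, Lemma~\ref{lem:block} gives $|T_h\cap L|\ge c_L+1$. Hence $T=(T_h\sm W')\cup A'$ satisfies
\begin{equation}\label{eq:T}
 |T|+\sum_{L\in\cK'}c_L\le|T_h|+|A'|-|\cK'|\le R_h-1 .
\end{equation}
By Lemma~\ref{lem:strip}(\ref{it:nbr}), each early block is a component of $G-T$. The other components form a subgraph of $G-T_h$.

We now colour $G$ afresh. Let $(a,b)$ attain $R_h$. This pair is mixed and $a+b=h\ge3$. The rest of this proof is symmetric in the colours, so we may assume $a\ge2$ and $b\ge1$. Give the other components an $(a,b)$-splitting, using Lemma~\ref{lem:split}. By \eqref{eq:T}, we can paint $T$ and write each $c_L=i_L+j_L$ with $i_L,j_L\ge0$ so that
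\begin{itemize}
\item the number of red vertices plus $\sum_Li_L$ is at most $s_a-1$;
\item the number of blue vertices plus $\sum_Lj_L$ is at most $t_b-1$.
\end{itemize}

It remains to colour inside each $L\in\cK'$. Note that $|L|\le2(i_L+j_L)+3$. If $j_L\le i_L$, colour blue the edges of $L$ meeting some set of $j_L$ vertices, and colour the others red. The red edges then span fewer than $4(i_L+1)$ vertices. If $i_L<j_L$, colour red the edges of $L$ meeting some set of $i_L$ vertices, and colour the others blue. The blue edges then span fewer than $3(j_L+1)$ vertices.

The stars $K_{1,a+1}$ and $K_{1,b+1}$ have at least $4$ and $3$ vertices respectively. So in either case, $L$ contains at most $i_L$ disjoint red copies of $K_{1,a+1}$ and at most $j_L$ disjoint blue copies of $K_{1,b+1}$. Every other red $K_{1,a+1}$ or blue $K_{1,b+1}$ in $G$ contains a vertex of $T$ painted in its colour. Thus there is no red $F_1$ and no blue $F_2$, a contradiction.
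\end{proof}

It follows that no vertex is repaired and $A=A_h$. Since $z_0=0$, we also have $A\cap Y=\es$.

\begin{claim}[Red blocks]\label{cl:red}
We have $\mu_1=0$.
\end{claim}

\begin{proof}
Suppose that the block $L$ was assigned to red. It did not fit in blue, so $\kappa_L>Q>\rho$. By Lemma~\ref{lem:block} and Claim~\ref{cl:tight}, the independent set $J=L\sm Y$ has size $\kappa_L$. It is a maximum independent set of $G[L]$, as $G[L]$ is factor-critical with more than one vertex. It has no neighbour in $A$, because $Y$ is a vertex cover avoiding both $J$ and $A$. By the choice of $I_L$, we deduce that $|I_L|=\kappa_L$ and that $I_L$ has no neighbour in $A$. To contradict Claim~\ref{cl:dom}, it suffices to dominate $G[L]$ by $\kappa_L-1$ vertices.

Below, neighbourhoods are taken in $G[L]$. Each vertex of $J$ was full when $L$ was reserved, so it has exactly $h$ neighbours, all in $L\sm J$. Suppose that we can find $y\in J$ and a set $S$ of three neighbours of $y$ such that $S$ is not the whole neighbourhood of any other vertex of $J$. Then $(L\sm(J\cup S))\cup\{y\}$ is a dominating set of size $\kappa_L-1$, as required.

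If $h\ge4$ then any $y$ and $S$ will do. Suppose that $h=3$ and no choice works, so every vertex of $J$ shares its neighbourhood with another. As $|L|$ is odd and all its vertices had degree $3$ at reservation, some edge joins $L$ to $A$. Hence $\rho\ge1$ and $\kappa_L\ge3$.

If some vertex of $L\sm J$ had three neighbours in $J$, then these three would all have the same neighbourhood. This would give a copy of $K_{3,3}$ forming a component of $G[L]$, which is impossible as $G[L]$ is connected and of odd order. Counting the edges between $J$ and $L\sm J$ now gives $3\kappa_L\le2(\kappa_L+1)$, contradicting $\kappa_L\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Claim~\ref{cl:red} we have $P=s-1$. Substituting $P+Q=\kappa+\rho+w_K$ in \eqref{eq:s1} gives $s_1\le\kappa-w_K-s$. Hence, by Lemma~\ref{lem:block},
\[
 |I_K|\ge\kappa-w_K\ge s+1 .
\]
Every block is late, and so loses at least one vertex in round $h$. Also $R_h\le\tau_h+q_h\le\tau_h+|\cK|$. Therefore
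\[
 \tau_{h-1}\ge\tau_h+|I_K|+|\cK|-1\ge R_h+s .
\]
On the other hand, the pair $(1,h-1)$ shows that $R_h\ge s_1+t_{h-1}-1\ge t_{h-1}$. Thus $\tau_{h-1}\ge s+t_{h-1}$, which contradicts \eqref{eq:tight} and completes the proof.
\end{proof}

\section{Concluding remarks}

\paragraph{Extremal graphs}
The star construction is not always the only extremal graph: for example, $K_3\to(K_{1,2},K_{1,2})$. Lemma~\ref{lem:acc} shows that $e(G)\ge\nu(G)+\sum_{d\ge1}R_d$ whenever $G\to(F_1,F_2)$, so every extremal graph has matching number at most $s+t-1$. It would be interesting to describe all extremal graphs, extending the known descriptions for uniform star forests~\cite{BEFRS,DJKR,FLN}.

\paragraph{More colours}
Our proof relies on Lemma~\ref{lem:split}, which reduces the existence of a degree-bounded colouring to the existence of a single matching. This is special to two colours. With three colours, the corresponding question already includes deciding whether a cubic graph is $3$-edge-colourable, which a perfect matching does not guarantee.

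\end{document}
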